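\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Ab}{\overline{\mathscr{A}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ob}{\mathsf{O}}

\title[Formality and Twisted Logarithmic Comparison]{Totally Formal Hyperplane Arrangements Satisfy the Optimal Twisted Logarithmic Comparison Theorem}
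\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bath proved the Twisted Logarithmic Comparison Theorem for a hyperplane arrangement provided that at no edge of rank $r$ the weights add up to an integer $\geq \min\{2,r\}$. We raise the threshold $2$ to $r-\lfloor (r-2)/\kappa\rfloor$ when the localizations are $\kappa$-formal in the sense of Brandt and Terao. This holds analytically and algebraically, without centrality, and for connections of any rank. We also prove converses. In particular, the theorem holds for exactly those weights that add up to an integer $\geq r$ at no dense edge if and only if the arrangement is totally formal, and no arrangement admits more weights. The exact range of weights is also found for all arrangements of rank at most four. The main tool is a new bound on the degrees of the syzygies of all modules of logarithmic forms.
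\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a reduced arrangement $\A$ of $d$ hyperplanes in $X=\CC^n$, not necessarily central, with equations $f_1,\dots,f_d\in R=\CC[x_1,\dots,x_n]$. Put $f=f_1\cdots f_d$ and $U=X\setminus\A$. Weights $\lambda\in\CC^d$ define the differential $\nabla_\lambda=\dd+\sum_i\lambda_i\,\dd\log f_i\wedge$, and logarithmic forms include into meromorphic ones, both analytically and algebraically:
\[
(\Omega_X^\bullet(\log\A),\nabla_\lambda)\hookrightarrow(\Omega_X^\bullet(\star\A),\nabla_\lambda),\qquad
(\Omega_R^\bullet(\log\A),\nabla_\lambda)\hookrightarrow(\Omega_R^\bullet(\star\A),\nabla_\lambda).
\]
The targets compute $\mathbf{R}j_\star \mathrm{L}_\lambda$ and $H^\bullet(U,\mathrm{L}_\lambda)$, where $j:U\hookrightarrow X$ and $\mathrm{L}_\lambda$ is the local system of flat sections \cite{De}. The analytic (resp.\ algebraic) \emph{Twisted Logarithmic Comparison Theorem}, or Twisted LCT, holds at $\lambda$ when the first (resp.\ second) inclusion is a quasi-isomorphism. We ask for which $\lambda$ it holds.

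For an edge $E$, let $\A_E$ be the set of hyperplanes containing $E$, let $d_E$ be their number, and let $\lambda_E$ be the sum of their weights. Let $r_E$ be the rank (codimension) of $E$, and $\Ab_E$ the central essential arrangement induced by $\A_E$ on the normal space of $E$. An edge $E\neq X$ is \emph{dense} if $\Ab_E$ is indecomposable.

Settling a conjecture of Terao, Bath \cite[Theorems 1.2, 1.3]{Ba1} proved the analytic Twisted LCT, and the algebraic one for central $\A$, under the condition
\begin{equation}\label{eq:bath}
\lambda_E\notin\ZZ_{\geq\min\{2,r_E\}}\quad\text{for all edges }E\neq X.
\end{equation}
Bath and M.~Saito \cite[\S3]{BS} gave a shorter proof, with conditions only at dense edges. Both proofs rest on the bound $\operatorname{reg}\Omega_R^p(\log\A)\leq0$ for essential $\A$, which is the source of the number $2$. For free arrangements $r_E$ can take its place, and this threshold is visible in the formulas for Bernstein--Sato ideals in \cite{Ma,GWX}. In rank three, both the regularity and the Bernstein--Sato root $-2+2/d$ are known to depend on formality \cite{DST,Ba2}.

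We show that, in every rank, the threshold is controlled by the \emph{higher} formality of Brandt and Terao \cite{BT}; see Definition \ref{def:BT}. Every arrangement is $1$-formal. It is $2$-formal if the three-term relations span all linear relations among the $f_i$, and $\kappa$-formality continues this to relations among relations. We call $\A$ \emph{locally $\kappa$-formal} if every $\A_E$ is $\kappa$-formal. Following DiPasquale \cite{Di}, $\A$ is \emph{totally formal} if this holds for all $\kappa$. Free arrangements are totally formal \cite{BT}, but not conversely.

To state the results, attach to each edge the integer
\[
c_E=\min\{k\in\ZZ\mid H^q_\m(\Omega^p(\log\Ab_E))_{-k}\neq0\text{ for some }p,q\}.
\]

\begin{theorem}[Twisted Logarithmic Comparison Theorem]\label{thm:main}
If $\lambda_E\notin\ZZ_{\geq c_E}$ for every dense edge $E$, then the analytic and the algebraic Twisted LCT hold at $\lambda$. Here $c_E=1$ if $r_E=1$. If $r_E\geq2$ and $\A_E$ is locally $\kappa$-formal, then
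\begin{equation}\label{eq:cbound}
r_E-\left\lfloor\frac{r_E-2}{\kappa}\right\rfloor\leq c_E\leq r_E .
\end{equation}
\end{theorem}

For $\kappa=1$ the lower bound is $2$, which recovers \eqref{eq:bath}. For $\kappa=2$ it is $\lceil r_E/2\rceil+1$, and for totally formal arrangements it is $r_E$. The algebraic statement needs no centrality, a point left open in \cite[Remark 3.9]{Ba1}. Theorem \ref{thm:bundle} extends the result to logarithmic connections of any rank. Next we give converses.

\begin{theorem}\label{thm:converse}
Let $E$ be a dense edge with $\lambda_E\in\ZZ_{\geq c_E}$. The analytic Twisted LCT fails at $\lambda$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\lambda_E\geq r_E$;
\item $c_E=2$;
\item $\A_Y$ is totally formal for every edge $Y\supseteq E$ with $r_Y\leq r_E-2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every arrangement, the analytic Twisted LCT at $\lambda$ implies
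\begin{equation}\label{eq:optimal}
\lambda_E\notin\ZZ_{\geq r_E}\quad\text{for all dense edges }E.
\end{equation}
It is equivalent to \eqref{eq:optimal} if and only if $\A$ is totally formal. For an arbitrary arrangement of rank at most four, it is equivalent to the condition of Theorem \ref{thm:main}.
\end{corollary}

We do not know if the condition of Theorem \ref{thm:main} is always necessary. The undecided cases have $r_E\geq5$ and $3\leq c_E\leq\lambda_E<r_E$, and violate (c). For them we only have the less explicit necessary and sufficient criterion of Proposition \ref{prop:criterion}. For the comparison with the extension by zero $j_!\mathrm{L}_\lambda$, Theorem \ref{thm:zero} gives the exact range for all arrangements.

That vanishing of local cohomology yields a comparison theorem is the principle behind \cite{CNM,Ba1,BS}. The substance of Theorem \ref{thm:main} is therefore \eqref{eq:cbound}. It comes from the following bound, whose case $\kappa=1$ is the regularity bound \cite[Theorem 1.7]{Ba1}.

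\begin{theorem}\label{thm:tor}
Let $\A$ be central, essential and locally $\kappa$-formal. Then for all $p$ and $i$, the space $\Tor_i^R(\Omega_R^p(\log\A),\CC)$ lives in degrees $\leq i/\kappa$.
\end{theorem}

Deleting a hyperplane can destroy formality, so the deletion argument of \cite{Ba1} is unavailable. We instead induct over the intersection lattice, using local functors in the spirit of \cite{ST,Yu}. The difficulty is that $\A_E$ is not essential, so its forms violate the bound. We remove the offending constant forms with a Koszul complex built on a resolution of $\Omega_R^1(\log\A_E)$. The resulting complexes satisfy the bound in low cohomological degrees by induction, while the modules of forms satisfy it in high degrees by reflexivity.

Section 2 identifies the Brandt--Terao homology with a graded piece of $\Ext$ and proves Theorem \ref{thm:tor}. Section 3 proves the comparison theorems and their converses, and gives examples.

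\section{Logarithmic Forms and Formality}

In this section $\A$ is central.

\subsection{Terminology and Background}

We give $x_i$ and $\dd x_i$ degree one, put $\m=(x_1,\dots,x_n)$, and abbreviate $\Omega_R^p(\log\A)$ to $\Omega^p$. Polynomial forms are denoted $\Omega_R^p$. For a graded module or complex $M$ we write $\Ext^i(M)=\Ext^i_R(M,R)$. Edges are ordered by reverse inclusion, so $X$ is the least one.

We use the following standard facts \cite{Sa,OT,Ba1}. The module $\Omega^p$ is reflexive, and its localization at a prime $\p$ depends only on the $f_i\in\p$. Logarithmic forms are stable under $\wedge$, $\dd$, and contraction with logarithmic vector fields. The algebra $\Omega^\bullet$ of a product arrangement is the tensor product of those of its factors (K\"unneth formula). In particular
\begin{equation}\label{eq:pd}
\Ext^i(\Omega_R^p(\log\A_E))=0\quad\text{for }i>\max\{0,r_E-2\}.
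\end{equation}
Graded local duality reads
\begin{equation}\label{eq:duality}
\big(H^q_\m(M)_{-k}\big)^*\simeq\Ext^{n-q}(M)_{k-n}.
\end{equation}
For essential $\A$ put $c=c_{\{0\}}$. By \eqref{eq:duality}, $n-c$ is the largest $m$ such that some $\Ext^i(\Omega^p)_{-m}$ is nonzero. Taking $p=0$ gives $c\leq n$. By the K\"unneth formula, $c$ is additive on products.

\begin{define}[\cite{BT}]\label{def:BT}
We define vector spaces $B_E$, and chain complexes $\mathcal B(E)$ with terms $\mathcal B_i(E)=\bigoplus_{Y\leq E,\,r_Y=i}B_Y$, by induction on the rank. Put $B_X=X^*$. For the hyperplane $H=\{f_i=0\}$ put $B_H=\CC f_i\subseteq B_X$. For $r_E=r\geq2$ put
\[
B_E=\ker\big(\mathcal B_{r-1}(E)\to\mathcal B_{r-2}(E)\big).
\]
The differentials are induced by the inclusions $B_Y\subseteq\mathcal B_{r_Y-1}(Y)$. Let $h_i(E)=\dim H_i(\mathcal B(E))$. Then $\A_E$ is \emph{$\kappa$-formal} if $h_i(E)=0$ for $1\leq i<\kappa$.
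\end{define}

Note that $h_0(E)=\dim E$ and that $h_i(E)=0$ for $i\geq\max\{1,r_E-1\}$. So arrangements of rank at most two are totally formal. For $i\geq1$, the number $h_i(E)$ depends only on $\Ab_E$.

\subsection{Diagrams on the Intersection Lattice}

A \emph{diagram} $M$ is a covariant functor from the edges to complexes of finitely generated graded $R$-modules in homological degrees $\geq0$. For a prime $\p$, let $E_\p\leq E$ be the intersection of the hyperplanes of $\A_E$ whose equations lie in $\p$. We call $M$ \emph{local} if $M(E_\p)_\p\to M(E)_\p$ is a quasi-isomorphism for all $E$ and $\p$. For example, $E\mapsto\Omega_R^p(\log\A_E)$ is local.

For a set $I$ of edges, $\hocolim_IM$ is the total complex with $\bigoplus_{Y_0<\dots<Y_s\text{ in }I}M(Y_0)$ in column $s$ and the usual simplicial differential. One has $\hocolim_{\leq E}M\simeq M(E)$. Put
\[
C_E(M)=\hocolim_{\leq E}M\big/\hocolim_{<E}M .
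\]

\begin{lemma}\label{lem:descent}
Let $M$ be local and $i<r_E$. Then $\Ext^i(C_E(M))=0$. If moreover $\Ext^s(M(Y))_e=0$ for all $Y<E$ and all $s\leq i$, then $\Ext^i(M(E))_e=0$.
\end{lemma}

\begin{proof}
Let $\p$ be a prime not containing the ideal of $E$, so that $Z=E_\p<E$. For $Y\leq E$ we have $Y_\p=Y\wedge Z$. Hence $C_E(M)_\p\simeq C_E(M')$, where $M'(Y)=M(Y\wedge Z)_\p$. We claim that $C_E(M')$ is acyclic. The bar resolution of $M_\p|_{\leq Z}$ reduces this to functors that are constant on $\{Y\geq Y_0\}$ and zero elsewhere, with $Y_0\leq Z$. For these, both homotopy colimits compute the homology of a poset with least element $Y_0$, which proves the claim.

So the homology of $C_E(M)$ is supported in codimension $r_E$ and lies in degrees $\geq0$. This gives the first assertion, and shows that $\Ext^i(M(E))$ embeds in $\Ext^i(\hocolim_{<E}M)$. The latter is filtered by subquotients of sums of $\Ext^{i-s}(M(Y))$ with $s\geq0$ and $Y<E$.
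\end{proof}

Choose a projective resolution $F$ of $E\mapsto\Omega_R^1(\log\A_E)$ in the category of functors to finitely generated graded modules. Then $F$ is a local diagram, and each $F(E)$ is a free resolution.

\begin{proposition}\label{prop:BT}
Let $E$ be an edge.
\begin{enumerate}[label=(\alph*)]
\item $\Ext^i(\Omega_R^p(\log\A_E))_{-m}=0$ for $m>p$.
\item $\dim\Ext^i(\Omega_R^1(\log\A_E))_{-1}=h_i(E)$.
\item All generators in the minimal free resolution of $\Omega_R^1(\log\A_E)$ have degree $\leq1$. In homological degree $i$, exactly $h_i(E)$ of them have degree $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) is clear for $E=X$. It follows by induction on $r_E$, using Lemma \ref{lem:descent} for $i<r_E$ and \eqref{eq:pd} for $i\geq r_E$.

(b) Let $T(E)$ be the $\CC$-dual of $\Hom_R(F(E),R)_{-1}$. We claim that $C_E(T)$ has homology only in degree $r_E$, and we call this homology $B'_E$. By Lemma \ref{lem:descent} there is none in lower degrees. Filter $\hocolim_{\leq E}T$ by the rank of the last member of a chain. The $s$-th graded piece is $\bigoplus_{Y\leq E,\,r_Y=s}C_Y(T)$. By induction, $\hocolim_{<E}T$ has homology only in degrees $<r_E$. By \eqref{eq:pd}, $T(E)$ has none in degrees $>r_E$. The claim follows.

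The spectral sequence of this filtration now shows that $H_\bullet(T(E))$ is the homology of a complex $\mathcal B'(E)$ with terms $\bigoplus_{Y\leq E,\,r_Y=i}B'_Y$, in which $\mathcal B'(Y)$ is a subcomplex for $Y\leq E$. The space $H_0(T(E))$ is dual to the constant logarithmic vector fields, so it is $E^*$. With \eqref{eq:pd}, this gives $B'_X=B_X$ and $B'_H=B_H$. For $r_E\geq2$, \eqref{eq:pd} says that $\mathcal B'(E)$ is exact in degrees $r_E$ and $r_E-1$. This is the recursion of Definition \ref{def:BT}, so $\mathcal B'\simeq\mathcal B$.

(c) In a minimal resolution, the duals of the generators of largest degree $m$ form a basis of $\Ext^\bullet(-)_{-m}$. Apply (a) and (b).
\end{proof}

\subsection{A Koszul Complex of Logarithmic Forms}

Let $\epsilon:F\to\Omega^1$ be any graded free resolution with finitely generated terms, with differential $\partial_F$ and with $\epsilon=0$ on $F_{>0}$. Place $\Omega^p$ in homological degree $-p$ and form the graded-commutative differential algebra
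\[
\mathcal P=\Omega^\bullet\otimes_R\Sym_R(F),\qquad \partial|_{\Omega^\bullet}=0,\qquad \partial u=\partial_Fu+\epsilon(u)\quad(u\in F).
\]
Let $P^p$ be the subcomplex $\bigoplus_s\Omega^{p-s}\otimes\Sym^s(F)$, with homological degrees raised by $p$. Its $s$-th summand lies in homological degrees $\geq s$, and $P^0=R$.

We write $\Lambda^aF$ for the exterior power of the complex $F$. It is exterior on generators of even homological degree and symmetric on those of odd homological degree. In characteristic zero, $\Sym^a(F)$ and $\Lambda^aF$ are direct summands of $F^{\otimes a}$. Filtering by $s$, we see that a comparison map between two resolutions induces a quasi-isomorphism of the complexes $P^p$. In particular $P^p$ has bounded homology. Applying the construction to each $\A_E$ with the resolution $F(E)$ gives a local diagram $E\mapsto P^p(E)$.

\begin{lemma}\label{lem:koszul}\leavevmode
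\begin{enumerate}[label=(\alph*)]
\item $P^p(E)$ is quasi-isomorphic to the extension of scalars to $R$ of the complex $P^p$ of $\Ab_E$.
\item $\Ext^i(P^p)=0$ for $i<p$.
\item There is a quasi-isomorphism $Q^p\to\Omega^p$, where $Q^p$ has a filtration with graded pieces $\Lambda^aF\otimes_RP^{p-a}$, $0\leq a\leq p$. The piece $P^p$ is a quotient of $Q^p$. The piece $\Lambda^pF$ is a subcomplex, and it maps to $\Omega^p$ by the wedge product.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split $X=(X/E)\times E$. The K\"unneth formula gives
\[
\Omega_R^\bullet(\log\A_E)=\Omega^\bullet(\log\Ab_E)\otimes_\CC\CC[E]\otimes_\CC\Lambda E^*.
\]
Resolve the one-forms by the sum of $R\otimes E^*$ and a resolution pulled back from $X/E$. Then $\mathcal P$ is the tensor product of the algebra $\mathcal P$ of $\Ab_E$, the ring $\CC[E]$, and the Koszul complex $\Lambda E^*\otimes\Sym E^*$. The last factor resolves $\CC$.

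(b) An essential arrangement of rank $r$ has no forms beyond $\Omega^r$, so its complex $P^p$ lies in homological degrees $\geq p-r$. The rank of $E_\p$ is at most the height of $\p$. By locality and (a), $H_s(P^p)$ is therefore supported in codimension $\geq p-s$. Hence $\Ext^{i-s}(H_s(P^p))=0$ for $i<p$.

(c) Let $F'=\{u'\mid u\in F\}$ be a copy of $F$ with homological degrees lowered by one. On $\mathcal Q=\Omega^\bullet\otimes\Sym(F\oplus F')$ put
\[
\partial u=\partial_Fu+\epsilon(u)-u',\qquad\partial u'=-(\partial_Fu)'.
\]
The elements $u$ and $u'-\epsilon(u)$ span a contractible complex and freely generate $\mathcal Q$ over $\Omega^\bullet$. So $u\mapsto0$, $u'\mapsto\epsilon(u)$ defines a quasi-isomorphism $\mathcal Q\to\Omega^\bullet$. The powers of the ideal $(F')$ filter $\mathcal Q$, with graded pieces $\Sym^a(F')\otimes\mathcal P$, and $\Sym^a(F')$ is $\Lambda^aF$ with degrees lowered by $a$. Define $Q^p\subseteq\mathcal Q$ in the same way as $P^p\subseteq\mathcal P$.
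\end{proof}

\subsection{Degrees of Syzygies of Logarithmic Forms}

Fix an integer $\kappa\geq1$. Let $M$ be a complex with bounded, finitely generated homology in degrees $\geq0$. Call $M$ \emph{small} if $\Tor_i^R(M,\CC)_m=0$ whenever $\kappa m>i$. Smallness passes to direct summands, extensions and derived tensor products.

\begin{lemma}\label{lem:small}
$M$ is small if and only if $\Ext^i(M)_{-m}=0$ whenever $\kappa m>i$.
\end{lemma}

\begin{proof}
Replace $M$ by a finite minimal free complex. Then ``only if'' is clear. Suppose that $M$ is not small. Choose a generator, of homological degree $i$ and degree $m$, with $(\kappa m-i,m)$ lexicographically maximal; thus $\kappa m>i$. No generator of homological degree $i+1$ has degree $m'>m$, since that would give $\kappa m'-(i+1)\geq\kappa m-i$. By minimality, the dual of the chosen generator is a cocycle and not a coboundary.
\end{proof}

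\begin{proof}[Proof of Theorem \ref{thm:tor}]
We prove that both $\Omega^p$ and $P^p$ are small, by induction on $n$ and then on $p$. The cases $n=0$ and $p=0$ are trivial. Let $n,p\geq1$ and $\kappa m>i$.

\emph{Step 1: Comparing $\Omega^p$ with $P^p$.} Since $\A$ is essential and $\kappa$-formal, $h_s(\{0\})=0$ for $0\leq s<\kappa$. By Proposition \ref{prop:BT}(c), $F$ is small, and hence so is $\Lambda^aF$. By induction on $p$, the pieces $\Lambda^aF\otimes P^{p-a}$ with $a\geq1$ in Lemma \ref{lem:koszul}(c) are small. So $\Ext^{i-1}$ and $\Ext^i$ of the kernel of $Q^p\to P^p$ vanish in degree $-m$, and
\begin{equation}\label{eq:compare}
\Ext^i(P^p)_{-m}\simeq\Ext^i(\Omega^p)_{-m}.
\end{equation}

\emph{Step 2: Vanishing.} For $Y\neq\{0\}$, the complex $P^p(Y)$ is small by Lemma \ref{lem:koszul}(a) and induction on $n$. By Lemma \ref{lem:descent}, the left side of \eqref{eq:compare} vanishes if $i<n$. By \eqref{eq:pd}, the right side vanishes if $i\geq n$. So both sides always vanish, and Lemma \ref{lem:small} finishes the proof.
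\end{proof}

\begin{corollary}\label{cor:c}
The assertions about $c_E$ in Theorem \ref{thm:main} hold. In particular, $c_E=r_E$ if $\A_E$ is totally formal.
\end{corollary}

\begin{proof}
Replace $\A$ by $\Ab_E$. If $n=1$, then $\Omega^0\simeq\Omega^1\simeq R$ and $c=1$. If $n\geq2$ and $\Ext^i(\Omega^p)_{-m}\neq0$, then $\kappa m\leq i\leq n-2$ by Theorem \ref{thm:tor} and \eqref{eq:pd}.
\end{proof}

\section{The Twisted Logarithmic Comparison Theorem}

\subsection{Sufficient Conditions}

Here $\A$ need not be central. Let $K$ be a bounded complex of $R$-modules whose differentials are differential operators, so that they extend to localizations. For $S\subseteq[d]$ put $u_S=\prod_{i\notin S}f_i$, and let $K_S$ be the total complex of
\[
\check C_S\otimes_RK[u_S^{-1}],\qquad\text{where }\check C_S=\bigotimes_{i\in S}\big[R\to R[f_i^{-1}]\big].
\]
By its \emph{rows} we mean the \v{C}ech complexes of the individual terms of $K[u_S^{-1}]$. The cone of $K\to K[f_i^{-1}]$ is $(\check C_{\{i\}}\otimes K)[1]$. Applying this for $i=1,\dots,d$ in turn shows:
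\begin{equation}\label{eq:devissage}
\operatorname{cone}(K\to K[f^{-1}])\text{ is an iterated extension of the }K_S[1],\ S\neq\emptyset.
\end{equation}
Unless $S$ indexes $\A_E$ for an edge $E$, the $f_i$ with $i\in S$ generate the unit ideal of $R[u_S^{-1}]$, so $K_S$ is acyclic. If $S$ indexes $\A_E$, we write $K_E$ and $u_E$.

Let $\mathscr E$ be an analytic or algebraic vector bundle on $X$ with an integrable connection $\nabla:\mathscr E\to\Omega^1(\log\A)\otimes\mathscr E$. Given an edge $Y$, choose affine coordinates $(x,y)$ with $Y=\{x=0\}$ and put $\theta_Y=\sum x_i\partial_{x_i}$. On $\{u_Y\neq0\}$ the fields $\theta_Y$ and $\partial_{y_l}$ are logarithmic. There $\nabla_{\theta_Y}$ induces an $\mathscr O_Y$-linear endomorphism $\Res_Y$ of $\mathscr E|_Y$. Other coordinates change $\theta_Y$ by a combination of the $x_i\partial_{y_l}$, so they give the same $\Res_Y$. Since $\Res_Y$ commutes with the $\nabla_{\partial_{y_l}}$, its characteristic polynomial is constant. For $\nabla_\lambda$ we have $\Res_Y=\lambda_Y$, so Theorem \ref{thm:main} follows from Corollary \ref{cor:c} and the next result.

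\begin{theorem}\label{thm:bundle}
Suppose that, for every dense edge $Y$, no eigenvalue of $\Res_Y$ lies in $\ZZ_{\geq c_Y}$. Then
\[
(\Omega^\bullet(\log\A)\otimes\mathscr E,\nabla)\hookrightarrow(\Omega^\bullet(\star\A)\otimes\mathscr E,\nabla)
\]
is a quasi-isomorphism. In the algebraic case this holds for the sections over every affine open set.
\end{theorem}

\begin{proof}
Let $V$ be an analytic stalk of $\mathscr E$, or its sections over an affine open set. Then $V$ is flat over $R$, and the logarithmic complex is $K=\Omega_R^\bullet(\log\A)\otimes_RV$. By \eqref{eq:devissage}, it suffices to show that $K_E$ is acyclic for each edge $E\neq X$.

Choose an indecomposable factor $\A_Y$ of $\A_E$, so that $Y$ is dense. Define $\theta=\theta_Y$ using coordinates adapted to the product decomposition of $\A_E$. Then $\theta$ is logarithmic once $u_E$ is inverted. So $L=\nabla\iota_\theta+\iota_\theta\nabla$ is a null-homotopic endomorphism of $K_E$. It remains to see that $L$ is bijective on the cohomology of each row.

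This cohomology is $\Gamma\otimes_RV[u_E^{-1}]$, where $\Gamma=H^q_{I_E}(\Omega_R^p(\log\A_E))$ and $I_E$ is the ideal of $E$. Grade $\Gamma$ by the Lie derivative along $\theta$. By the K\"unneth formula, $\Gamma_s=0$ for $s>-c_Y$. The submodules $\Gamma_{\geq s}\otimes V[u_E^{-1}]$ thus form an exhaustive $L$-stable filtration starting from zero. The graded pieces are killed by $I_Y$, and $L$ acts on the $s$-th one as $1\otimes(s+\Res_Y)$. For $s\leq-c_Y$ the determinant of $s+\Res_Y$ is a nonzero constant. So $L$ is bijective.
\end{proof}

\subsection{The Obstruction Complex}

We return to rank one. We use the following reduction \cite[Lemmas 3.2, 3.3 and proof of Theorem 3.8]{Ba1}, which is valid for all $\lambda$.
\begin{enumerate}[label=$(\dagger)$]
\item If $E$ is the intersection of the hyperplanes through a point, then the stalk of the analytic inclusion at that point is quasi-isomorphic to the algebraic inclusion for $\Ab_E$, with the same weights.
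\end{enumerate}

For $\A$ central and essential, let $K=(\Omega^\bullet,\nabla_\lambda)$ and define the \emph{obstruction complex} $\Ob(\lambda)=K_{[d]}$. Put $|\lambda|=\sum\lambda_i$ and let $\theta$ be the Euler field. In degree $e$ we have $\nabla_\lambda\iota_\theta+\iota_\theta\nabla_\lambda=e+|\lambda|$. So $K$, $K[f^{-1}]$ and $\Ob(\lambda)$ have cohomology only in degree $-|\lambda|$. If $|\lambda|=k\in\ZZ$, there is a spectral sequence of finite dimensional spaces
\begin{equation}\label{eq:ss}
H^q_\m(\Omega^p)_{-k}\Longrightarrow H^{p+q}(\Ob(\lambda)).
\end{equation}
For an edge $E\neq X$ of any arrangement, let $\Ob_E(\lambda)$ be the obstruction complex of $\Ab_E$.

\begin{proposition}\label{prop:criterion}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\Ob_E(\lambda)$ is acyclic, then so is $K_E$, where $K=(\Omega_R^\bullet(\log\A),\nabla_\lambda)$.
\item The analytic Twisted LCT holds at $\lambda$ if and only if $\Ob_E(\lambda)$ is acyclic for every dense edge $E$.
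\item For $k\in\ZZ$, the set of $\lambda$ with $\lambda_E=k$ for which $\Ob_E(\lambda)$ is not acyclic is Zariski closed.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $E=\{x=0\}$ in coordinates $(x,y)$ and put $D=\CC[y][u_E(0,y)^{-1}]$. The rings $R[u_E^{-1}]$ and $D[x]$ have the same $(x)$-adic completion $D[[x]]$, and completing does not change the cohomology of the rows. Let
\[
g=\prod_{f_i|_E\neq0}\big(f_i/f_i(0,y)\big)^{\lambda_i}\in1+(x)D[[x]].
\]
Conjugating $\nabla_\lambda$ by $g$ replaces each of these $f_i$ by $f_i(0,y)$. The new differential is defined over $D[x]$. By the K\"unneth formula, $K_E$ is therefore quasi-isomorphic to the tensor product over $\CC$ of $\Ob_E(\lambda)$ and a twisted de Rham complex of $D$.

(b) The obstruction complex of a product is the tensor product of those of its factors. So the condition says that $\Ob_E(\lambda)$ is acyclic for all $E\neq X$. Suppose that this holds at all $Y$ with $X<Y<E$. By (a) and \eqref{eq:devissage}, the cone of the algebraic inclusion for $\Ab_E$ is then quasi-isomorphic to $\Ob_E(\lambda)[1]$. Both implications follow from $(\dagger)$ by induction on $r_E$.

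(c) Treat the weights as variables on the hyperplane $\{\lambda_E=k\}$. The degree $-k$ part of $\Ob_E$ becomes a bounded complex of free modules over its coordinate ring. Its cohomology is finitely generated, by the analogue of \eqref{eq:ss}. So it is a perfect complex, and the locus where its fibers are not acyclic is closed.
\end{proof}

\subsection{Necessary Conditions}

In the next two propositions $\A$ is central, essential and indecomposable. Call $\lambda$ \emph{general} if $|\lambda|\in\ZZ$ and $\lambda_Y\notin\ZZ$ for all edges $Y\neq X,\{0\}$. This condition is invariant under translation by $\ZZ^d$, and it removes countably many proper subvarieties from each hyperplane $\{|\lambda|=k\}$. For general $\lambda$, all these $\Ob_Y(\lambda)$ and $K_Y$ are acyclic. So the cone of $K\to K[f^{-1}]$ is $\Ob(\lambda)[1]$. We write $f^a=\prod f_i^{a_i}$ for $a\in\ZZ^d$.

\begin{proposition}\label{prop:above}
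If $|\lambda|\in\ZZ_{\geq n}$, then $\Ob(\lambda)$ is not acyclic.
\end{proposition}

A related nonvanishing statement, obtained from a vanishing theorem on the wonderful model, underlies Wu's proof of the $n/d$-conjecture \cite{Wu}. Since we may take $\lambda$ general, an elementary argument suffices here.

\begin{proof}
For $n=1$ and $\lambda=k$, the class of $x^{-k}$ is nonzero. Let $n\geq2$.

\emph{Step 1: An edge map.} Let $\mu$ be general. Let $\check C^+=\check C_{[d]}^{\geq1}[1]$ be the \v{C}ech complex of the cover $\{f_i\neq0\}$ of $X\setminus\{0\}$. Let $G=G(\mu)$ be the total complex of $\check C^+\otimes K$, where $K=(\Omega^\bullet,\nabla_\mu)$. The rows of $G_{[d]}$ are exact, and $G_S\simeq K_S$ for $S\neq[d]$. By \eqref{eq:devissage}, $G\to G[f^{-1}]\simeq K[f^{-1}]$ is a quasi-isomorphism. Projection to $\Omega^0$ defines
\[
\rho_\mu:H^{n-1}(U,\mathrm L_\mu)=H^{n-1}(G(\mu))\to H^n(\Ob(\mu))\to H^n_\m(R)_{-|\mu|}.
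\]
Multiplication by $f_i$ is a chain map $G(\mu)\to G(\mu-\mathbf e_i)$, where $\mathbf e_i$ is the unit vector. Hence
\begin{equation}\label{eq:shift}
f_i\circ\rho_\mu=\rho_{\mu-\mathbf e_i}\circ f_i.
\end{equation}

\emph{Step 2: $\rho_\mu\neq0$ for $|\mu|>nd$.} Form $G'\supseteq G$ in the same way from the complex with terms $f^{-p}\Omega_R^p$, and work in degree $-|\mu|$. These terms are free and vanish in this degree, so the rows of $G'$ have cohomology only in position $n-1$. Thus $H^s(G')=0$ for $s<n-1$, and $H^{n-1}(G')$ embeds in $H^n_\m(R)$. The quasi-isomorphism $G\to G[f^{-1}]$ factors through $G'$. So $\rho_\mu$ is injective, and $H^s(U,\mathrm L_\mu)=0$ for $s<n-1$.

Now $U\simeq\CC^*\times U_1$, where $U_1=U\cap\{f_1=1\}$ is affine of dimension $n-1$, and $\mathrm L_\mu$ is trivial along $\CC^*$. Hence $H^s(U_1,\mathrm L_\mu)=0$ for $s\neq n-1$. Indecomposability gives $\chi(U_1)\neq0$ \cite{Cr,STV}. Therefore
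\begin{equation}\label{eq:nonzero}
H^{n-1}(U,\mathrm L_\mu)\simeq H^n(U,\mathrm L_\mu)\neq0,
\end{equation}
and $\rho_\mu\neq0$. Since $\mathrm L_\mu$ depends only on $\mu$ modulo $\ZZ^d$, \eqref{eq:nonzero} holds for all general $\mu$.

\emph{Step 3: Conclusion.} Suppose that $\Ob$ is acyclic at one point of $\{|\lambda|=k\}$, where $k\geq n$. By Proposition \ref{prop:criterion}(c), it is acyclic on a dense open subset. Avoiding countably many subvarieties, we find a general $\lambda$ such that $\Ob(\mu)$ is acyclic for all $\mu\in\lambda+\ZZ^d$ with $|\mu|=k$. For these $\mu$ we have $\rho_\mu=0$. The socle of $H^n_\m(R)$ lies in degree $-n$. So \eqref{eq:shift} and induction give $\rho_\mu=0$ for all $\mu\in\lambda+\ZZ^d$ with $|\mu|\geq k$. This contradicts Step 2.
\end{proof}

Below the rank we will use the hypothesis
\begin{equation}\label{eq:hyp}
\A_Y\text{ is totally formal whenever }r_Y\leq n-2.
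\end{equation}
From now on $F$ is the minimal free resolution of $\Omega^1$, and $h_i=h_i(\{0\})$. Let $N=\bigoplus_{i\geq1}N_i$ be the span of the generators of degree one, so $\dim N_i=h_i$. Let $\nu(m)$ be the least homological degree occurring in $\Lambda^mN\subseteq\Lambda^mF$, or $\infty$ if $\Lambda^mN=0$. The function $\nu$ is strictly increasing while it is finite.

\begin{proposition}\label{prop:below}
Assume $c=2$ or \eqref{eq:hyp}. If $|\lambda|=k\in\ZZ$ and $c\leq k<n$, then $\Ob(\lambda)$ is not acyclic.
\end{proposition}

\begin{proof}
Here $n\geq3$. Put $m=n-k\geq1$.

\emph{Step 0: Removing the Euler field.} Let $\Omega_\circ^\bullet=\ker\iota_\theta\subseteq\Omega^\bullet$, so that $\Omega^p=\Omega_\circ^p\oplus\dd\log f_1\wedge\Omega_\circ^{p-1}$. In degree $-k$, the differential $\nabla_\lambda$ anticommutes with $\iota_\theta$ and with $\dd\log f_1\wedge$. Hence $\Ob(\lambda)_{-k}=\Ob_\circ\oplus\Ob_\circ[-1]$, with a spectral sequence
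\[
\mathsf E_1^{p,q}=H^q_\m(\Omega_\circ^p)_{-k}=\big(\Ext^{n-q}(\Omega_\circ^p)_{-m}\big)^*\Longrightarrow H^{p+q}(\Ob_\circ).
\]
We have $\Omega_\circ^n=0$ and $\Omega_\circ^{n-1}\simeq R(d-n)$. Together with Proposition \ref{prop:BT}(a), \eqref{eq:pd}, and Theorem \ref{thm:tor} for $\kappa=1$, this gives
\begin{equation}\label{eq:box}
\mathsf E_1^{p,q}\neq0\ \Longrightarrow\ m\leq p\leq n-2\ \text{ and }\ 2\leq q\leq k.
\end{equation}

\emph{Step 1: Consequences of \eqref{eq:hyp}.} This step applies to every $m\geq1$. For $r_Y\leq n-2$, the proof of Theorem \ref{thm:tor} shows that $P^b(Y)$ is small for all $\kappa$. So its $\Ext$ modules vanish in negative degrees. Applying Lemma \ref{lem:descent} in rank $n-1$ and then in rank $n$ gives
\begin{equation}\label{eq:Pvanish}
\Ext^i(P^b)_e=0\quad\text{for }e<0\text{ and }i\leq n-2.
\end{equation}
Suppose that $\Ext^i(\Omega^p)_{-m}\neq0$, so $i\leq n-2$. By Lemma \ref{lem:koszul}(c), some $\Lambda^aF$ has a basis monomial, of homological degree $s$ and degree $\delta$, with $\Ext^{i-s}(P^{p-a})_{\delta-m}\neq0$. By \eqref{eq:Pvanish} and Lemma \ref{lem:koszul}(b),
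\begin{equation}\label{eq:monomial}
\delta\geq m\qquad\text{and}\qquad i-s\geq p-a\geq0.
\end{equation}
The monomial has at least $m$ factors from $N$, so $\nu(m)\leq s\leq i$. In particular
\begin{equation}\label{eq:nu}
\nu(n-c)\leq n-2.
\end{equation}
When $p=m$, the pieces with $a<m$ have $\delta<m$. By \eqref{eq:Pvanish}, the wedge product therefore induces
\begin{equation}\label{eq:wedge}
\Ext^i(\Omega^m)_{-m}\xrightarrow{\ \simeq\ }\Ext^i(\Lambda^mF)_{-m}=(\Lambda^mN)_i^*\qquad\text{for }i\leq n-3.
\end{equation}

\emph{Step 2: The case \eqref{eq:hyp} with $h_1=0$.} Now $F_0$ and $F_1$ have no generators of positive degree. So the degree zero generators of $F_0$ are dual to the logarithmic vector fields of degree zero. Such a field has every $f_i$ as an eigenvector, so by indecomposability it is a multiple of $\theta$. Thus $F_0$ has exactly one generator of degree zero, and it occurs at most once in any monomial.

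Suppose the monomial in \eqref{eq:monomial} has $m'$ factors from $N$, and $l$ factors of negative degree from $F_0$. Then $m'\geq m+l$. Since $N$ lies in homological degrees $\geq2$, we have $\nu(m')\geq\nu(m)+2(m'-m)$. Hence
\[
i-p\geq s-a\geq\nu(m')-m'-l-1\geq\nu(m)-m-1.
\]
As $\Omega_\circ^p$ is a summand of $\Omega^{p+1}$, this says
\begin{equation}\label{eq:diagonal}
\mathsf E_1^{p,q}\neq0\ \Longrightarrow\ p+q\leq m+n-\nu(m).
\end{equation}
By \eqref{eq:box} and \eqref{eq:diagonal}, no nonzero differential enters or leaves the position $(m,n-\nu(m))$. It remains to see that this entry is nonzero. If $\nu(m)\leq n-3$, this is \eqref{eq:wedge}, as $\Omega_\circ^{m-1}$ does not contribute. Otherwise \eqref{eq:nu} forces $\nu(m)=n-2$ and $k=c$. Then some entry is nonzero by the definition of $c$, and \eqref{eq:box} and \eqref{eq:diagonal} allow no other position.

\emph{Step 3: A reduction for the remaining cases.} If \eqref{eq:hyp} holds and $h_1\neq0$, then $\nu(m)=m$ for all $m$, and \eqref{eq:wedge} gives $c\leq3$. We are left with $c=2$, and with $c=3$ under these two assumptions. We claim that it suffices to prove
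\begin{equation}\label{eq:top}
H^n(\Ob_\circ)\neq0\quad\text{whenever }|\lambda|=c.
\end{equation}
Indeed, then $H^{n+1}(\Ob(\lambda))\neq0$. For general $\lambda$, this means that the algebraic inclusion is not onto on $H^n$. Multiplication by $f_1^{k-c}$ maps the logarithmic complex for $\mu=\lambda+(k-c)\mathbf e_1$ into that for $\lambda$, and identifies the meromorphic complexes. So the inclusion for $\mu$ is not onto on $H^n$ either, and $\Ob(\mu)$ is not acyclic. Such $\mu$ are dense in $\{|\mu|=k\}$, and Proposition \ref{prop:criterion}(c) proves the claim.

For $k=c=2$, the only position allowed by \eqref{eq:box} is $(n-2,2)$, and \eqref{eq:top} follows.

\emph{Step 4: The case $k=c=3$.} Here $m=n-3$, and only the columns $m$ and $m+1$ can be nonzero. So \eqref{eq:top} follows if $\dim\mathsf E_1^{m,3}>\dim\mathsf E_1^{m+1,3}$. We construct a linear map between these two spaces that is surjective and not injective.

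Let $W=\{\xi\in\CC^d\mid\sum\xi_if_i=0\}$. Consider Dolgachev's complex \cite{Do}
\[
W\otimes R(-1)\to R^d,\qquad\xi\mapsto(\xi_if_i)_i,
\]
and map it to $\Omega^1$ by the forms $\dd\log f_i$. At a point on at most one hyperplane, its differential is injective on fibers and these forms generate the rank $n$ module $\Omega^1$. So the map is a quasi-isomorphism outside codimension two, and hence injective on $\Ext^1$. Lift it to $F$. This gives $e_i\in F_0$ lifting $\dd\log f_i$, and $\tilde\xi\in F_1$, linear in $\xi$, with $\partial\tilde\xi=\sum\xi_if_ie_i$. Injectivity in degree $-1$ says that $W\to N_1$, $\xi\mapsto\tilde\xi\bmod\m$, is onto.

Choose $\xi\in W$ and $z\in X$ generic. Put $\mu_i=\xi_if_i(z)$ and $\eta=\sum\mu_i\,\dd\log f_i$. Then $\tilde\xi\not\equiv0\bmod\m$, and $\eta\in\Omega_\circ^1$ as $|\mu|=0$. Also $\mu_Y\neq0$ for $Y\neq X,\{0\}$, because by indecomposability the equations of $\A_Y$ and those of $\A\setminus\A_Y$ span subspaces that meet nontrivially.

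Near a nonzero point of $\A$, lying on exactly the hyperplanes of $\A_Y$, the function $\iota_{\theta_Y}\eta$ is a unit. There $\iota_{\theta_Y}$ contracts the complex $(\Omega^\bullet,\eta\wedge)$. So the cohomology of its summand $(\Omega_\circ^\bullet,\eta\wedge)$ is supported on a cone meeting $\A$ only at $0$, which has dimension at most one. As $\Omega_\circ^n=0$, the local hypercohomology of this summand vanishes in cohomological degree $n+1$. Its spectral sequence in degree $-3$ has the same terms $\mathsf E_1^{p,q}$. Hence $\eta\wedge:\mathsf E_1^{m,3}\to\mathsf E_1^{m+1,3}$ is surjective.

To see that it is not injective, we show that its dual is not surjective. On $\Lambda^\bullet F$, the map $\eta\wedge$ lifts to multiplication by $\sum\mu_ie_i$. A class in $\Ext^m(\Omega^{m+1})_{-m}$ pulls back to a cocycle $\phi:(\Lambda^{m+1}F)_m\to R$ of degree $-m$. The values $\phi(e_i\tilde\xi^m)$ are constants, and
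\[
0=\phi(\partial\tilde\xi^{m+1})=\pm(m+1)\sum_i\xi_if_i\,\phi(e_i\tilde\xi^m).
\]
Evaluating at $z$ gives $\phi\big((\sum\mu_ie_i)\tilde\xi^m\big)=0$. Under the isomorphism $(\mathsf E_1^{m,3})^*\simeq(\Sym^mN_1)^*$ of \eqref{eq:wedge}, with ordinary symmetric powers, the image of the dual map thus annihilates the nonzero class of $\tilde\xi^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Apply Propositions \ref{prop:above} and \ref{prop:below} to $\Ab_E$, and use Proposition \ref{prop:criterion}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first assertion is Theorem \ref{thm:converse}(a). The last one holds because condition (c) of that theorem is automatic for $r_E\leq4$. If $\A$ is totally formal, then \eqref{eq:optimal} is sufficient by Theorem \ref{thm:main}.

Otherwise choose $E$ of minimal rank with $h_i(E)\neq0$ for some $i\geq1$. Then $c_E<r_E$ by Proposition \ref{prop:BT}(b), while $c_Y=r_Y$ for $Y<E$. Since $c$ is additive on products, $E$ is dense. Choose $\lambda$ with $\lambda_E=r_E-1$ and $\lambda_Y\notin\ZZ$ for all edges $Y\neq X,E$. Then \eqref{eq:optimal} holds, but the analytic Twisted LCT fails by Theorem \ref{thm:converse}(c).
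\end{proof}

Under \eqref{eq:hyp}, Proposition \ref{prop:BT}(b) and \eqref{eq:nu} show that $c=n$ if and only if all $h_i$ vanish at the origin. This makes thresholds computable by hand.

\begin{example}
Let $\A\subseteq\CC^4$ consist of the $15$ hyperplanes $x_I=\sum_{i\in I}x_i=0$, for $\emptyset\neq I\subseteq[4]$. This arrangement is neither free nor tame \cite{CDFV}. Its three-term relations are $x_I+x_J=x_{I\sqcup J}$, and they span the $11$-dimensional space of relations. The two ways of bracketing $x_I+x_J+x_{J'}$ give a dependency among them at an edge of rank three. Modulo these dependencies, one relation for each set of size at least two suffices, and there are $11$ such sets. So $h_1=h_2=0$ and $c=4$. Every nonzero edge lies on at most $7$ hyperplanes. Hence the Twisted LCT holds at $\lambda=(1/5,\dots,1/5)$, although $|\lambda|=3$ violates \eqref{eq:bath}.
\end{example}

\begin{example}
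Walther's bracelet arrangement \cite{Wa} in $\CC^4$ has the nine equations $x_i$, $x_0+x_i$ and $x_0+x_i+x_l$, for distinct $i,l\in[3]$. Its six three-term relations span the $5$-dimensional space of relations, and their one dependency involves all six. So $h_1=0$ and $h_2=1$. Then $\nu(2)=\infty$ and $c=3$. The obstruction complex at the origin fails to be acyclic exactly when $|\lambda|\in\ZZ_{\geq3}$, a threshold strictly between $2$ and the rank.
\end{example}

\subsection{Extension by Zero}

Bath and Saito \cite[Corollary 3.2c]{BS} also give a sufficient condition for the logarithmic complex to compute $j_!\mathrm L_\lambda$. The translation argument above determines the exact range.

\begin{theorem}\label{thm:zero}
For any reduced arrangement, $j_!\mathrm L_\lambda\to(\Omega_X^\bullet(\log\A),\nabla_\lambda)$ is a quasi-isomorphism if and only if $\lambda_E\notin\ZZ_{\leq d_E-r_E}$ for every dense edge $E$.
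\end{theorem}

\begin{proof}
By $(\dagger)$ and the K\"unneth formula, we may take $\A$ central, essential and indecomposable. We must show that $(\Omega^\bullet,\nabla_\lambda)$ is acyclic if and only if $|\lambda|\notin\ZZ_{\leq d-n}$. This is clear for $n=1$, so let $n\geq2$.

The module $f\Omega^p=\{\eta\in\Omega_R^p\mid\dd f_i\wedge\eta\in f_i\Omega_R^{p+1}\text{ for all }i\}$ shrinks when hyperplanes are added. For $n$ independent hyperplanes it is generated in degree $n$. So $\Omega^p$ lives in degrees $\geq n-d$, which proves ``if''.

Conversely, suppose that the complex is acyclic at one point of $\{|\lambda|=k\}$, for an integer $k\leq d-n$. Its degree $-k$ part is finite dimensional, so acyclicity is an open condition. Hence there is a general $\lambda$ with $|\lambda|=k$ such that the complex is acyclic at $\lambda+a$ for all $a\in\ZZ^d$ with $|a|=0$. The space $H^n(U,\mathrm L_\lambda)$ is spanned by the classes of the forms
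\[
f^a\cdot f_1^{d-n-k}f^{-1}\dd x_1\wedge\dots\wedge\dd x_n,\qquad |a|=0.
\]
Each of them comes, by multiplication by $f^a$, from the logarithmic complex at $\lambda+a$. So all these classes vanish, which contradicts \eqref{eq:nonzero}.
\end{proof}

\end{document}
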